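\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\d}{{\sf d}}
\newcommand{\B}{{\sf B}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\BE}{{\sf BE}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\eps}{\varepsilon}

\title{Measure-Valued Ricci Bounds for Neumann Laplacians on Semiconvex Sets without Boundary Regularity}
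\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a closed subset of an $\RCD(k,N)$-space, $N<\infty$. We say that $\partial Y$ has curvature at least $\ell$ if the signed distance from $\partial Y$ obeys the corresponding quadratic bound along short geodesics with endpoints in $Y$. We prove that the Neumann Laplacian on such a set satisfies the Bochner inequalities $\BE_1(\kappa,\infty)$ and $\BE_2(\kappa,N)$ with
$$\kappa=k\,\mm_Y+\ell\,\sigma,$$
where $\sigma$ is the perimeter measure. The only further hypothesis on the boundary is the trace inequality $\sigma\in W^{-1,\infty}(Y)$. It cannot be omitted, and it holds automatically for non-critical sublevel sets of semiconvex functions with compact boundary. This removes the regularity assumptions from a theorem of Sturm, weakens its convexity assumption, and retains the dimension.

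For $N=\infty$ we prove $\BE_1(\kappa,\infty)$ for sublevel sets of semiconvex functions with bounded Laplacian and unit slope at the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
Let $Y$ be a compact Riemannian manifold with smooth boundary, with Ricci curvature at least $k$ and second fundamental form at least $\ell$. By a result of Hsu \cite{Hsu}, the Neumann heat flow satisfies
\begin{equation}\label{FK}
\big|\nabla P^Y_{t/2}f\big|(x)\le \mathbb E_x\Big[e^{-\frac12\int_0^tk(B_s)\,ds-\frac12\int_0^t\ell(B_s)\,dL_s}\,|\nabla f|(B_t)\Big],
\end{equation}
where $B$ is reflected Brownian motion and $L$ is its boundary local time. Conversely, such estimates determine the lower bound for the second fundamental form \cite{Wang}. Recent refinements in the smooth setting are \cite{St25,CL}.

Building on \cite{LS}, Sturm \cite[Theorem 6.14]{St} extended \eqref{FK} to subsets $Y$ of $\RCD(k,N)$-spaces with $N<\infty$. He interpreted it as a Bochner inequality $\BE_1(\kappa,\infty)$ with the measure $\kappa=k\,\mm_Y+\ell\,\sigma$ as lower Ricci bound. His proof makes $Y$ convex by a time change and then reverses the time change. The weight is built from $\ell$ and the signed distance function $V$, and the theorem assumes that
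\begin{itemize}
\item near $\partial Y$, the function $V$ is approximated by almost $\ell$-convex functions of almost unit slope;
\item $V$, $\Gamma(V)$, $\Delta V$ and $\ell$, $\Gamma(\ell)$, $\Delta\ell$ are bounded and continuous;
\item $Y$ has a Sobolev extension property.
\end{itemize}
A single corner of a planar domain violates the second condition. In a singular space there is no reason for it to hold even for the complement of a ball. Erbar, Rigoni, Sturm and Tamanini \cite{ERST} treat singular boundaries in manifolds, provided the set can be exhausted by smooth domains with uniform control. Their theory of tamed spaces, continued for instance in \cite{BRRT}, starts from a Bochner inequality of this kind. I know of no earlier result which derives it for non-convex subsets of $\RCD$-spaces without regularity of the boundary.

\paragraph{Objective.}
We prove the Bochner inequality under a condition on geodesics alone. Roughly, $\partial Y$ has curvature at least $\ell$ if short geodesics $\gamma$ with endpoints in $Y$ satisfy
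\begin{equation}\label{rough}
V(\gamma_t)\le-\frac{\ell-o(1)}2\,t(1-t)\,\d^2(\gamma_0,\gamma_1);
\end{equation}
see Definition \ref{def-II}. Every convex set satisfies this with $\ell=0$. No semiconvex defining function is required.

Let $\sigma$ be the perimeter measure of $Y$ and assume the trace inequality $\sigma\in W^{-1,\infty}(Y)$. For constant $\ell\ne0$ this is just the requirement $\kappa\in W^{-1,\infty}(Y)$, which is part of the definition of $\BE_1(\kappa,\infty)$ in \cite{St}. Our main result, Theorem \ref{main}, states that then
$$\BE_1(\kappa,\infty)\quad\text{and}\quad\BE_2(\kappa,N)\quad\text{hold with}\quad\kappa=k\,\mm_Y+\ell\,\sigma .$$
In particular \eqref{FK} holds. This contains \cite[Theorem 6.14]{St}. Moreover,
\begin{itemize}
\item if $\partial Y$ is compact, the first of the three assumptions above suffices by itself (Corollary \ref{cor-metric}); for non-compact $\partial Y$ it yields the local Bochner inequality (Theorem \ref{local});
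\item without the trace inequality the statement fails, already for a cusp in the plane (Example \ref{cusp}).
\end{itemize}
It is pointed out in \cite[Remark 6.16]{St} that the proof given there depends on $N<\infty$, although the estimate does not. Theorem \ref{infinite} gives the estimate for $N=\infty$. In that case we do need a defining function with bounded Laplacian. Whether \eqref{rough} and the trace inequality suffice for $N=\infty$ is left open.

\paragraph{Outline.}
In {\bf Section 2} we define the curvature of the boundary and give criteria for our hypotheses.

In {\bf Section 3} we identify $\sigma$ with the outer Minkowski content of $Y$, extending a Euclidean result \cite{ACV}. From this we deduce a Laplace comparison on $Y$ with a sharp boundary term.

{\bf Section 4} contains the main argument. We show that a weighted sup-convolution of a Neumann solution is a subsolution up to the boundary. That Laplacian bounds propagate under the Hopf--Lax formula is known in the interior, see \cite{ZZ,MS,Gi}. Weighting the squared distance to compensate for a non-convex boundary goes back to Lions and Sznitman \cite{LSz}. The difficulty here is that the supremum may be approached at the boundary, where neither a coupling of heat flows nor any regularity is available. We use the Laplace comparison to move the maximum into the interior by a uniformly small perturbation.

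In {\bf Section 5} we derive the Bochner inequalities and discuss examples.

{\bf Section 6} treats $N=\infty$ by penalization. For convex domains this method is classical; see \cite{AFP} for an infinite-dimensional instance.

\paragraph{Basic concepts and notations.}
Throughout, $(X,\d,\mm)$ is an $\RCD(k,N)$-space with full support and more than one point. The function $k$ is bounded and lower semicontinuous, $K:=\min\{0,\inf k\}$, and $N<\infty$ except in Section 6. We write $\Gamma(f)=|\nabla f|^2$, and $P_t=e^{t\Delta}$ for the heat semigroup of $X$. Statement numbers in \cite{St} refer to the arXiv version.

The set $Y\ne X$ is the closure of its non-empty interior $\Omega$, and $\mm(\partial Y)=0$. We put $\mm_Y=\mm|_Y$ and
$$V=\d(\cdot,Y)-\d(\cdot,X\setminus Y).$$
Let $\F=W^{1,2}(Y)$ be the Sobolev space of $(Y,\d,\mm_Y)$. Replacing $\d$ by the induced length metric changes neither the absolutely continuous curves in $Y$ nor their speed, so this is the space used in \cite[Section 6.1]{St}. Lipschitz functions with bounded support are dense in $\F$ \cite{AGS}, and the Cheeger energy is $\E^Y(u)=\int_\Omega\Gamma(u)\,d\mm$. Its generator, semigroup and resolvent are $\Delta^Y$, $P^Y_t$ and $R_\lambda$. Sobolev functions are always taken quasi-continuous.

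For relatively open $D\subset Y$, let $\F_0(D)$ be the closure of $\Lip_c(D)$ in $\F$. For $u\in\F_\loc(D)$ and a signed Radon measure $\mu$, we write $\Delta^Yu\ge\mu$ on $D$ if
$$-\int_Y\Gamma(u,\varphi)\,d\mm\ge\int\varphi\,d\mu\qquad(0\le\varphi\in\Lip_c(D)).$$
Then $\Delta^Yu$ is itself a Radon measure. The measures $\Delta^Y u$ that occur below charge no polar sets. Hence bounded functions in $\F$ with compact support are admissible test functions, and the Leibniz and chain rules apply \cite{FOT}. We put $\mathbf\Gamma_2(u)=\frac12\Delta^Y\Gamma(u)-\Gamma(u,\Delta^Yu)\,\mm$ whenever this makes sense. On $\Omega$ these objects agree with those of $X$.

For $N<\infty$ we use the following known facts.
\begin{itemize}
\item[(F1)] $X$ is proper, geodesic, locally doubling, and supports a local $1$-Poincar\'e inequality \cite{Ra}. Hence $\lip f=|\nabla f|$ a.e.\ for locally Lipschitz $f$ \cite{Ch}. There is $p\in(1,2)$ such that, for all small balls $B=\B_r(x)$, all $g\in\Lip_c(B)$ and all Borel sets $E$ (see \cite{BB}),
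\begin{gather*}
\Big(\frac1{\mm(B)}\int|g|^p\,d\mm\Big)^{1/p}\le\frac{Cr}{\mm(B)}\int|\nabla g|\,d\mm,\\
\min\{\mm(B\cap E),\mm(B\setminus E)\}\le Cr\,{\rm Per}(E,\B_{2r}(x)).
\end{gather*}
\item[(F2)] Given $y$, almost every $x$ is joined to $y$ by a unique geodesic $t\mapsto T_t(x)$ \cite{GRS}. By the measure contraction property, $(T_t)_\sharp(\mm|_{\B_R(y)})\le(1+C_Rt)\,\mm$ for $t\le\frac12$.
\item[(F3)] The heat kernel measures $P_\tau(x,\cdot)$ and $P_\tau(y,\cdot)$ have a coupling concentrated on $\{\d\le e^{-K\tau}\d(x,y)\}$ \cite{Sa}. For $\rho>0$ we have $P_\tau(x,X\setminus\B_\rho(x))=o(\tau)$ uniformly in $x$ \cite{JLZ}.
\item[(F4)] A function with bounded Laplacian on an open set $O$ is locally Lipschitz there \cite{Ji}. If $f$ is bounded on $X$ and $\Delta f$ is continuous on $O$, then $(P_\tau f-f)/\tau\to\Delta f$ locally uniformly on $O$. This follows from (F3) and the cut-off functions of \cite[Lemma 6.7]{AMS}.
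\item[(F5)] If $u$ and $\Delta u$ are locally Lipschitz on an open set, then $w=|\nabla u|$ lies in $W^{1,2}_\loc$ there, and
$$\mathbf\Gamma_2(u)\ge\big(kw^2+\max\{\Gamma(w),(\Delta u)^2/N\}\big)\,\mm.$$
For test functions see \cite[Theorem 3.4]{St} and \cite[Section 3.1]{BHS}. The same cut-off functions localize the statement.
\item[(F6)] Let $E$ have locally finite perimeter. At ${\rm Per}(E,\cdot)$-almost every point, every sequence of scales tending to $0$ has a subsequence along which the rescaled spaces converge to some $\R^n$ with a multiple of Lebesgue measure, the sets converge in $L^1_\loc$ to a half-space $H$ with $0\in\partial H$, and the perimeter measures converge weakly to that of $H$. See \cite[Section 4]{ABS} and \cite[Section 3]{BPS}.
\end{itemize}

\section{Curvature of the Boundary and Boundary Measure}

In this section we introduce the two hypotheses of the main theorem and show how to verify them.

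\subsection{Definitions}

\begin{Def}\label{def-II}
For $z\in\partial Y$, let $\II_Y(z)\in[-\infty,\infty]$ be the supremum of all $l\in\R$ with the following property. There is a neighborhood $U$ of $z$ such that any two points $x,y\in Y\cap U$ are joined by at least one geodesic $\gamma:[0,1]\to X$ with
\begin{equation}\label{chord}
V(\gamma_t)\le-\frac l2\,t(1-t)\,\d^2(x,y)\qquad(0\le t\le1).
\end{equation}
\end{Def}

The function $\II_Y$ is lower semicontinuous. For a smooth domain in a Riemannian manifold it is the least principal curvature. The condition $\II_Y>-\infty$ is a metric form of Federer's condition of positive reach \cite{Fe}.

\begin{Def}
We say that $Y$ satisfies $({\sf T}_\loc)$ if it has locally finite perimeter $\sigma={\rm Per}(Y,\cdot)$ and every bounded open set $U$ admits a constant $C$ with
\begin{equation}\label{trace}
\int|\varphi|\,d\sigma\le C\int_Y\big(|\varphi|+|\nabla\varphi|\big)\,d\mm\qquad(\varphi\in\Lip_c(U)).
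\end{equation}
We say that $Y$ satisfies $({\sf T})$ if $C$ can be chosen independently of $U$.
\end{Def}

By a partition of unity, $({\sf T}_\loc)$ need only be checked near each boundary point, and it implies $({\sf T})$ if $\partial Y$ is compact. It also implies that $\sigma$ charges no polar set, and \eqref{trace} extends to Sobolev functions. Thus $({\sf T})$ says that $\sigma$ belongs to the space $W^{-1,\infty}(Y)$ of \cite[Definition 2.5]{St}.

We use two standard properties of the perimeter. First, lower semicontinuity applied to $\min\{V^-/\delta,1\}$ gives
\begin{equation}\label{inner}
\int\varphi\,d\sigma\le\liminf_{\delta\to0}\frac1\delta\int_{\{-\delta<V\le0\}}\varphi\,d\mm\qquad(0\le\varphi\in C_c(X)).
\end{equation}
Second, on a bounded open set where $\sigma$ is finite there are locally Lipschitz functions $f_j$ with
\begin{equation}\label{recovery}
0\le f_j\le1,\qquad f_j\to1_Y\text{ in }L^1,\qquad|\nabla f_j|\,\mm\rightharpoonup\sigma .
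\end{equation}

\subsection{Criteria}

\begin{lma}\label{contract}
Let $U$ be bounded and open, $y\in X$, and $q_y=\frac12\d^2(\cdot,y)$. Let $E_t$ be Borel sets such that every $x\in Y\cap U$ is joined to $y$ by a geodesic with $\gamma_t\in E_t$ for $0<t\le t_0$. Then for $0\le\varphi\in\Lip_c(U)$,
$$-\int_Y\Gamma(q_y,\varphi)\,d\mm\le C\int_Y\varphi\,d\mm+\liminf_{t\to0}\frac1t\Big(\int_{E_t}\varphi\,d\mm-\int_Y\varphi\,d\mm\Big),$$
where $C$ depends only on $K$, $N$ and an upper bound for $\d(\cdot,y)$ on $U$.
\end{lma}

\begin{proof}
By (F2), $\int_{E_t}\varphi\,d\mm\ge(1-Ct)\int_{Y\cap U}\varphi\circ T_t\,d\mm$. For a.e.\ $x$, the curve $T_t(x)$ has speed $|\nabla q_y|(x)$, and $q_y$ decreases along it at the initial rate $|\nabla q_y|^2(x)$. Apply (F1) to $q_y+\eps\varphi$ for rational $\eps>0$. At a.e.\ point,
\begin{align*}
\eps\liminf_{t\to0}\frac{\varphi\circ T_t-\varphi}t&\ge|\nabla q_y|^2-|\nabla q_y|\,|\nabla(q_y+\eps\varphi)|\\
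&=-\eps\,\Gamma(q_y,\varphi)+O(\eps^2).
\end{align*}
The difference quotients are uniformly bounded, so Fatou's lemma gives the claim.
\end{proof}

\begin{Prop}\label{criteria}
{\bf i)} Let $z\in\partial Y$. Suppose there are $y\in X$ and $c>0$ such that every $x\in Y$ near $z$ is joined to $y$ by a geodesic with $V(\gamma_t)\le-ct$ for $t\le c$. Then \eqref{trace} holds near $z$.

{\bf ii)} Suppose that near $z\in\partial Y$ we have $Y=\{W\le0\}$, where $W$ is continuous and $\Lambda$-convex along geodesics. Suppose that the descending slope of $W$ at $z$ is at least $\alpha>0$, and that $W\ge\beta V$ on $Y$ near $z$ for some $\beta>0$ (as is the case if $W$ is $\beta$-Lipschitz). Then \eqref{trace} holds near $z$, and
$$\II_Y(z)\ge\Lambda/\alpha\quad\text{if }\Lambda\le0,\qquad\II_Y(z)\ge\Lambda/\beta\quad\text{if }\Lambda>0.$$

{\bf iii)} If $\Delta V\in L^\infty(X)$, then $({\sf T})$ holds, and $\int\varphi\,d\sigma=\int_Y[\Gamma(V,\varphi)+\varphi\Delta V]\,d\mm$ for $\varphi\in\Lip_c(X)$.
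\end{Prop}

\begin{proof}
{\bf i)} Apply Lemma \ref{contract} with $E_t=\{V\le-ct\}$ and use \eqref{inner}.

{\bf ii)} Let $0<\eps<\alpha/3$. Choose $y$ so close to $z$ that $\rho=\d(y,z)>0$ satisfies $2|\Lambda|\rho\le\eps$, and such that $W(y)\le-(\alpha-\eps)\rho$. For $x\in\B_\rho(z)$ and a geodesic $\gamma$ from $x$ to $y$,
$$W(\gamma_t)\le(1-t)W(x)-(\alpha-2\eps)\rho\,t.$$
For $x\in Y$ this gives the hypothesis of i). For $x\notin Y$ close to $z$, it shows that $\gamma_t\in Y$ at $t=W(x)/((\alpha-2\eps)\rho)$. Hence $V(x)\le W(x)/(\alpha-3\eps)$ if $x$ is close enough to $z$. Therefore
$$V\le\frac{W^+}{\alpha-3\eps}-\frac{W^-}\beta\qquad\text{near }z.$$
Short geodesics with endpoints in $Y$ satisfy $W(\gamma_t)\le-\frac\Lambda2t(1-t)\d^2(\gamma_0,\gamma_1)$, and the bounds on $\II_Y(z)$ follow.

{\bf iii)} Let $\varphi\ge0$ and write $\sigma'(\varphi)$ for the right-hand side. Test $\Delta V$ with $\varphi\min\{V^-/\delta,1\}$. Since $\Gamma(V)=1$ a.e.\ in $\Omega$, the right-hand side of \eqref{inner} equals $\sigma'(\varphi)$. So $\sigma\le\sigma'$, which gives $({\sf T})$. Conversely, \eqref{recovery} gives $\sigma'(\varphi)=-\lim_j\int\varphi\,\Gamma(V,f_j)\,d\mm\le\int\varphi\,d\sigma$.
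\end{proof}

\begin{remark}\label{compare}
Let $\ell$ be a lower bound for the curvature of $\partial Y$ in the sense of \cite[Definition 5.12]{St}. Then ii) applies at every $z\in\partial Y$, for every small $\eps>0$, with $\Lambda=\ell(z)-2\eps$, $\alpha=1-\eps$ and $\beta=1+\eps$. Hence $\II_Y\ge\ell$ and $({\sf T}_\loc)$ hold. If the boundary is also regular in the sense of \cite[Section 6.3]{St}, then by iii) $({\sf T})$ holds and $\sigma$ is the boundary measure defined there.
\end{remark}

\section{Minkowski Content and Laplace Comparison}

We assume $({\sf T}_\loc)$ throughout this section. The aim is to turn \eqref{chord} into a bound for the Neumann Laplacian of distance functions.

\subsection{Consequences of the Trace Inequality}

\begin{lma}\label{basic}
Let $z$ range over a compact subset of $Y$, and put $D(r)=Y\cap\B_r(z)$. There is $r_0>0$ such that the following holds for $r\le r_0$.

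{\bf i)} $\mm(D(r))\ge c\,\mm(\B_r(z))$, with $c>0$ independent of $z$ and $r$.

{\bf ii)} Fix $z$. For bounded Borel functions $\alpha,\beta$ there is a unique $b\in\F_0(D(r))$ with $-\Delta^Yb=\alpha\,\mm+\beta\,\sigma$ on $D(r)$. With $p'=p/(p-1)$ and $C$ independent of $r$,
$$\|b\|_\infty\le C\big(\|\alpha\|_{L^{p'}(D(r))}+\|\beta\|_\infty\big)\,\mm(D(r))^{1/p'}.$$

{\bf iii)} If $h\ge0$ is bounded and $\Delta^Yh\ge-A\,\mm$ on $D(r)$ with $A\ge0$, then $h\le C_{z,r}\big(A+\int_{D(r)}h\,d\mm\big)$ a.e.\ on $D(r/2)$.
\end{lma}

\begin{proof}
Let $B=\B_r(z)$ and $\varphi\in\Lip_c(B)$. Apply the Sobolev inequality in (F1) to $\varphi f_j$, with $f_j$ as in \eqref{recovery}, and then use \eqref{trace}. For small $r$ the term $\int_Y|\varphi|\,d\mm$ can be absorbed, and we get
\begin{equation}\label{sob}
\Big(\frac1{\mm(B)}\int_Y|\varphi|^p\,d\mm\Big)^{1/p}\le\frac{Cr}{\mm(B)}\int_Y|\nabla\varphi|\,d\mm .
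\end{equation}

{\bf i)} Put $r_j=(1+2^{-j})r/2$ and $a_j=\mm(D(r_j))/\mm(B)$. Cut-off functions in \eqref{sob} give $a_{j+1}\le(C2^ja_j)^p$. If $a_0$ were smaller than a constant depending on $C$ and $p$, this would force $a_j\to0$. But $\mm(D(r/2))>0$.

{\bf ii)} Use \eqref{sob} with $B=\B_{r_0}(z)$. Applied to $\varphi^2$, it shows that $\E^Y$ is coercive on $\F_0(D(r))$. Together with \eqref{trace} it gives $|\int\varphi\,(\alpha\,d\mm_Y+\beta\,d\sigma)|\le A\int_Y|\nabla\varphi|\,d\mm$, where $A=C(\|\alpha\|_{p'}+\|\beta\|_\infty)$. So $b$ exists and is unique.

We bound $b$ by Stampacchia's method. For $t\ge0$ put $b_t=(b-t)^+$ and $m_t=\mm_Y(\{b>t\})$. Testing with $b_t$ gives $\E^Y(b_t)\le A\|\nabla b_t\|_1$. Hence $\|\nabla b_t\|_1\le Am_t$ and $\|b_t\|_p\le CAm_t$. Thus $I(t)=\|b_t\|_1$ satisfies $I\le CA(-I')^{1+1/p'}$. Integrating this differential inequality shows that $I(t)=0$ for $t\ge C'A\,m_0^{1/p'}$. The same applies to $-b$.

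{\bf iii)} Inequality \eqref{sob} implies $\|\varphi\|_{2p/(2-p)}\le C\,\E^Y(\varphi)^{1/2}$ on $\F_0(D(r))$. The claim is the mean value inequality given by Moser iteration, applied to $h+A$; see \cite[Section 2.2]{SC}.
\end{proof}

\begin{Prop}\label{mink}
For $0\le\varphi\in C_c(X)$ and $\psi\in C(X)$,
$$\limsup_{t\to0}\frac1t\Big(\int_{\{V\le t\psi\}}\varphi\,d\mm-\int_Y\varphi\,d\mm\Big)\le\int\varphi\psi\,d\sigma .$$
\end{Prop}

\begin{proof}
By a partition of unity it suffices to treat constant $\psi$. For $\psi<0$ the claim is \eqref{inner}. It remains to show that
\begin{equation}\label{outer}
\lim_{\delta\to0}\frac1\delta\int_{A_\delta}\varphi\,d\mm=\int\varphi\,d\sigma,\qquad A_\delta=\{0<V\le\delta\}.
\end{equation}

{\bf i)} Let $y\in A_\delta$ lie in a fixed bounded set and let $\delta$ be small. The ball $\B_{2\delta}(y)$ contains a ball of radius $\delta$ centered in $Y$. By Lemma \ref{basic} i) and doubling, $Y$ fills a definite fraction of $\B_{2\delta}(y)$. So (F1) gives
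\begin{equation}\label{iso}
0<\mm(\B_{2\delta}(y)\setminus Y)\le C\delta\,\sigma(\B_{4\delta}(y)).
\end{equation}
By Fubini's theorem, $\frac1\delta\int_{A_\delta}\varphi\,d\mm=\int J_\delta\,d\sigma$, where
$$J_\delta(x)=\int_{A_\delta\cap\B_{5\delta}(x)}\frac{\varphi(y)}{\delta\,\sigma(\B_{5\delta}(y))}\,d\mm(y).$$
Cover the domain of integration by a bounded number of balls $\B_\delta(y_i)$ with $y_i\in A_\delta$. On $\B_\delta(y_i)$ the denominator is at least $\delta\,\sigma(\B_{4\delta}(y_i))$. By \eqref{iso}, the functions $J_\delta$ are therefore uniformly bounded. They vanish outside a fixed compact set.

{\bf ii)} Let $x$ be a point as in (F6), and blow up at $x$ along a sequence $\delta\to0$, with limit $H=\{y_n\le0\}$. By the $L^1_\loc$-convergence, every point of $H$ is a limit of points of $Y$. By Lemma \ref{basic} i), every limit of points of $Y$ lies in $H$. Hence $V^+/\delta$ converges to $y_n^+$, and the rescaled measures $\mm|_{A_\delta}$ converge weakly to the limit measure restricted to $\{0<y_n\le1\}$.

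Spheres of radius $5$ centered in the closure of this slab are null sets for the perimeter of $H$, and the balls they bound have perimeter measure bounded away from $0$. So the denominators converge uniformly. The normalizing constants cancel, and
$$J_\delta(x)\to\varphi(x)\int_{\{0<y_n\le1,\ |y|<5\}}\frac{dy}{\mathcal H^{n-1}(\partial H\cap\B_5(y))}=\varphi(x).$$
For the last equality, note that the slice of $\B_5(0)$ at height $y_n$ has the same area as $\partial H\cap\B_5(y)$. The limit does not depend on the subsequence. Dominated convergence gives \eqref{outer}.
\end{proof}

\subsection{Laplace Comparison with Boundary Term}

\begin{Prop}\label{laplace}
Let $U$ be a bounded open set in which \eqref{chord} holds with the constant $l$. Then there is $C$ such that for all $y\in Y\cap U$,
$$\Delta^Yq_y\le C\,\mm-l\,q_y\,\sigma\qquad\text{on }Y\cap U.$$
\end{Prop}

\begin{proof}
Along a geodesic from $x$ to $y$ we have $q_y(\gamma_t)=\frac12(1-t)^2\d^2(x,y)$. So \eqref{chord} says that $\gamma_t$ lies in $E_t=\{V\le-\frac t{1-t}\,l\,q_y\}$. Combine Lemma \ref{contract} with Proposition \ref{mink} for $\psi=-l\,q_y$.
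\end{proof}

\section{Sup-Convolutions up to the Boundary}

This section is devoted to the following result. It is the weak form of the inequality $\partial_\nu|\nabla u|^2\le-2l\,|\nabla u|^2$ for Neumann functions, $\nu$ being the outer normal.

\begin{thm}\label{key}
Assume $({\sf T}_\loc)$. Let $D_0\subset Y$ be relatively open, $\lambda\ge0$, and let $f$ be Lipschitz on $D_0$. Let $u\in\F_\loc(D_0)$ be a bounded solution of $\Delta^Yu=\lambda u-f$. Let $z\in D_0\cap\partial Y$, $l<\II_Y(z)$ and $\eps>0$.

Then on a neighborhood of $z$ in $Y$, the function $u$ is Lipschitz, $\Gamma(u)$ is bounded and belongs to $\F_\loc$, and $\Delta^Y\Gamma(u)$ is a Radon measure with
$$\big(\Delta^Y\Gamma(u)\big)\big|_{\partial Y}\ge2(l-\eps)\,\Gamma(u)\,\sigma .$$
\end{thm}

Put $g=\lambda u-f$ and $L=\Lip f$. We write $D(\rho)=Y\cap\B_\rho(z)$ and $O(\rho)=\Omega\cap\B_\rho(z)$, and abbreviate $D=D(r)$, $O=O(r)$. The radius $r\le r_0$ is so small that $D$ is relatively compact in $D_0$ and \eqref{chord} holds in $\B_r(z)$.

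\subsection{A Weighted Cost}

Put $l'=l-\eps/2$. By Lemma \ref{basic} ii) there is $v\in1+\F_0(D)$ with
\begin{equation}\label{gauge}
\Delta^Yv=2l'\sigma-3(1-K)\,\mm\qquad\text{on }D,
\end{equation}
and $\|v-1\|_\infty\to0$ as $r\to0$. We fix $r$ such that
\begin{equation}\label{vbounds}
\tfrac12\le v\le\tfrac32,\qquad l'\le l\,v,\qquad l'/v\ge l-\eps .
\end{equation}
By (F4), $u$ and $v$ are locally Lipschitz on $O$. Define
$$\theta=\sqrt v,\qquad c(x,y)=\tfrac12\,\d^2(x,y)\,\theta(x)\,\theta(y)\qquad(x,y\in O).$$
Then $\frac14\d^2\le c\le\d^2$.

\begin{lma}\label{cost}
There is $C_1$ such that $\Delta^Yc(\cdot,y)\le C_1\mm$ on $D$ for all $y\in O$.
\end{lma}

\begin{proof}
By the chain rule, \eqref{gauge} and \eqref{vbounds}, $\Delta^Y\theta\le l\theta\,\sigma-\theta^{-1}\Gamma(\theta)\,\mm$. In the Leibniz rule this boundary term cancels the one from Proposition \ref{laplace}. With $\d_y=\d(\cdot,y)$ we obtain
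$$\Delta^Y(q_y\theta)\le\Big(C\theta+2\,\d_y|\nabla\theta|-\frac{\d_y^2\,|\nabla\theta|^2}{2\theta}\Big)\mm\le(C+2)\,\theta\,\mm.\qedhere$$
\end{proof}

\subsection{Subsolution Property}

For $s>0$ and $x\in O$ put
$$Q_s(x)=\sup_{y\in O}\Big\{u(y)-\frac{c(x,y)}s\Big\},\qquad h_s=\frac{Q_s-u}s .$$
Then $u\le Q_s\le\|u\|_\infty$, the function $Q_s$ is locally Lipschitz on $O$, and $Q_s\to u$ pointwise on $O$ as $s\to0$.

\begin{lma}\label{sub}
There is $s_0>0$ such that $\Delta^Yh_s\ge-\frac12L^2\,\mm$ on $D(r/2)$ for all $s\le s_0$.
\end{lma}

\begin{proof}
{\bf i)} \emph{Reduction to the interior.} The supremum defining $Q_s$ can be taken over a countable dense set. The functions $u(y)-c(\cdot,y)/s$ have gradients bounded by $C(1+|\nabla\theta|)/s$, and by Lemma \ref{cost} their Laplacians are at least $-(C_1/s)\,\mm$. Both properties pass to finite maxima and then to their increasing limit. So $Q_s\in\F_\loc(D)$ and $\Delta^YQ_s\ge-(C_1/s)\,\mm$ on $D$. In particular the measure $\Delta^YQ_s$ is nonnegative on $\partial Y$. It therefore suffices to prove
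\begin{equation}\label{interior}
\Delta Q_s\ge\big(g-\tfrac12L^2s\big)\,\mm\qquad\text{on }O(r/2).
\end{equation}

{\bf ii)} \emph{A perturbation.} Fix $s\le s_0:=r^2/(128(\|u\|_\infty+1))$ and put $M=C_1/s+\|g\|_\infty+1$. For $\delta>0$ let $\chi=\min\{1,(2-|V|/\delta)^+\}$, and let $a\in\F_0(D)$ solve $-\Delta^Ya=M\chi\,\mm$. Then $a\ge0$. Since $\mm(\partial Y)=0$, Lemma \ref{basic} ii) gives $\|a\|_\infty\to0$ as $\delta\to0$. Assume $\|a\|_\infty\le1$ and put
$$\hat u=u-a,\qquad\hat Q(x)=\sup_{y\in O}\Big\{\hat u(y)-\frac{c(x,y)}s\Big\}.$$
We claim that for each $x\in O(r/2)$ this supremum is attained in the set
$$Z=\{y:\ \d(y,z)\le3r/4,\ V(y)\le-\delta\},$$
which is a compact subset of $O$.

Let $\Psi=\hat u-c(x,\cdot)/s$. This function is continuous on $O$, and by the symmetry of $c$ and Lemma \ref{cost},
\begin{equation}\label{Psi}
\Delta^Y\Psi\ge(g+M\chi-C_1/s)\,\mm\qquad\text{on }D.
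\end{equation}
We have $\hat Q(x)\ge\Psi(x)\ge-\|u\|_\infty-1$. On $O\setminus\B_{3r/4}(z)$ we have $\Psi\le\|u\|_\infty-r^2/(64s)\le\hat Q(x)-1$. If the claim failed, there would be a number $t$ with
$$\max\big\{\sup\nolimits_Z\Psi,\ \hat Q(x)-1\big\}<t<\hat Q(x).$$
Then $(\Psi-t)^+$ has compact support in $D$ and vanishes a.e.\ outside $\{\chi=1\}$. Testing \eqref{Psi} with it gives
$$-\E^Y\big((\Psi-t)^+\big)\ge\int_Y(\Psi-t)^+\,d\mm.$$
So $\Psi\le t$ a.e., and hence everywhere on $O$. This contradicts $t<\hat Q(x)$.

{\bf iii)} \emph{Coupling.} Extend $\hat u$, $\hat Q$ and $v$ by the value $1$ outside $O$. Let $x$ range over a compact subset of $O(r/2)$, and let $y\in Z$ be a maximizer for $x$. All error terms in this step are uniform in $x$.

Take the coupling of $P_\tau(x,\cdot)$ and $P_\tau(y,\cdot)$ from (F3). It gives mass $1-o(\tau)$ to $O\times O$. Integrate the inequality $\hat Q(x')\ge\hat u(y')-c(x',y')/s$ against it and apply the Cauchy--Schwarz inequality:
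$$P_\tau\hat Q(x)\ge P_\tau\hat u(y)-\frac{e^{-2K\tau}\d^2(x,y)}{2s}\big(P_\tau v(x)\,P_\tau v(y)\big)^{1/2}-o(\tau).$$
On $O$ the functions $\Delta\hat u=g+M\chi\ge g$ and $\Delta v=-3(1-K)\le-2(1-K)v$ are continuous. By (F4), and since $\hat Q(x)=\hat u(y)-c(x,y)/s$,
$$\frac{P_\tau\hat Q(x)-\hat Q(x)}\tau\ge g(y)+\frac{2c(x,y)}s-o(1).$$
Now $u(y)\ge\hat Q(x)\ge u(x)-\|a\|_\infty$. Therefore
\begin{align*}
g(y)+\frac{2c(x,y)}s&\ge g(x)-\lambda\|a\|_\infty-L\,\d(x,y)+\frac{\d^2(x,y)}{2s}\\
&\ge g(x)-\lambda\|a\|_\infty-\tfrac12L^2s .
\end{align*}
The resulting bound no longer involves $y$. Multiply it by $0\le\varphi\in\Lip_c(O(r/2))$, integrate, and let $\tau\to0$. Since $\hat Q$ is bounded and locally Lipschitz on $O$,
$$-\int\Gamma(\hat Q,\varphi)\,d\mm\ge\int\varphi\,\big(g-\lambda\|a\|_\infty-\tfrac12L^2s\big)\,d\mm .$$
As $\delta\to0$, $\hat Q\to Q_s$ uniformly, with locally uniform Lipschitz bounds on $O$. This proves \eqref{interior}.
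\end{proof}

\subsection{Passage to the Limit}

\begin{lma}\label{bounded}
The functions $h_s$, $s\le s_0$, are uniformly bounded on $O(r/8)$.
\end{lma}

\begin{proof}
By Lemma \ref{sub} and Lemma \ref{basic} iii), it suffices to bound them in $L^1(D(r/4))$. The functions $Q_s$ are uniformly bounded, and $\Delta^YQ_s\ge-C\mm$ on $D(r/2)$ with $C$ independent of $s$. Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\sup_{s\le s_0}\int_{D(r/4)}\Gamma(Q_s)\,d\mm<\infty.
\end{equation}
Fix $x\in O$ and a maximizing sequence $(y_j)$ for $Q_s(x)$. We may assume that $y_j\to y\in Y$, $u(y_j)\to u_*$ and $\theta(y_j)\to\theta_*$. Then
$$Q_{s'}(x')\ge u_*-\frac{\theta_*\,\theta(x')\,q_y(x')}{s'}\qquad(x'\in O,\ s'>0),$$
with equality at $(x',s')=(x,s)$. In particular $q_y(x)\le Cs$. Moving $x'$ from $x$ towards $y$ along a geodesic yields
$$\lip Q_s(x)\ge\frac{\theta_*}s\big(\theta(x)\,\d(x,y)-q_y(x)\lip\theta(x)\big).$$
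Hence $\d(x,y)\le Cs\,(\lip Q_s+\lip\theta)(x)$. Taking $x'=x$ and $s'=s/2$ gives, for a.e.\ $x$,
$$Q_s(x)-Q_{s/2}(x)\le\frac{\d^2(x,y)}s\le Cs\,\big(\Gamma(Q_s)+\Gamma(\theta)\big)(x).$$
Integrate over $D(r/4)$, use \eqref{cacc}, and sum over the values $2^{-j}s$. This gives $\int_{D(r/4)}(Q_s-u)\,d\mm\le Cs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma \ref{bounded}, $u(y)-u(x)\le Cs+\d^2(x,y)/s$ for $x,y\in O(r/8)$ and $s\le s_0$. Choosing $s=\d(x,y)$ shows that $u$ is Lipschitz near $z$.

Next we identify the limit of $h_s$. For a.e.\ $x\in O$,
\begin{equation}\label{slope}
\lim_{\rho\to0}\ \frac1\rho\sup_{\d(x,y)\le\rho}\big(u(y)-u(x)\big)=|\nabla u|(x).
\end{equation}
Indeed, the upper limit is at most $\lip u=|\nabla u|$. The lower limit is an upper gradient of $u$, as one sees by moving along a curve in the direction in which $u$ increases, and so it is at least $|\nabla u|$ a.e. In the definition of $Q_s(x)$ only points with $\d^2(x,y)\le Cs$ matter. By \eqref{slope} and the continuity of $\theta$,
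$$\lim_{s\to0}h_s(x)=\sup_{t\ge0}\Big\{t\,|\nabla u|(x)-\frac{t^2}2v(x)\Big\}=\frac{\Gamma(u)(x)}{2v(x)}\qquad\text{for a.e.\ }x\in O.$$

By Lemmas \ref{sub} and \ref{bounded} and Caccioppoli's inequality, $(h_s)$ is bounded in $\F_\loc(D(r/8))$. Thus $h=\Gamma(u)/v$ is bounded, belongs to $\F_\loc(D(r/8))$, and satisfies $\Delta^Yh\ge-L^2\mm$ there. The Leibniz rule gives
$$\Delta^Y\Gamma(u)=v\,\Delta^Yh+h\,\Delta^Yv+2\,\Gamma(v,h)\,\mm.$$
On $\partial Y$ the first term is nonnegative and the last vanishes. By \eqref{gauge} and \eqref{vbounds}, the second equals $2(l'/v)\Gamma(u)\,\sigma\ge2(l-\eps)\Gamma(u)\,\sigma$ there.
\end{proof}

\section{Ricci Bounds for the Neumann Laplacian}

We now combine the boundary inequality with the Bochner inequality of $X$. For a Borel function $\ell:\partial Y\to\R$ we put $\kappa=k\,\mm_Y+\ell\,\sigma$.

\subsection{Bochner Inequalities and Gradient Estimate}

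\begin{thm}\label{local}
Assume $({\sf T}_\loc)$, and let $\ell\le\II_Y$ be locally bounded. Let $u$ be as in Theorem \ref{key}. Then $u$ is locally Lipschitz on $D_0$, the function $w=|\nabla u|$ belongs to $\F_\loc(D_0)$, and
\begin{equation}\label{G2}
\mathbf\Gamma_2(u)\ge w^2\kappa+\max\Big\{\Gamma(w),\frac1N(\Delta^Yu)^2\Big\}\,\mm\qquad\text{on }D_0.
\end{equation}
Moreover,
\begin{equation}\label{G1}
\Delta^Yw\ge w\,(\kappa+\lambda\mm)-|\nabla f|\,\mm\qquad\text{on }D_0.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{key}, (F4) and (F5), $u$ is locally Lipschitz, $w^2\in\F_\loc(D_0)$, and $\mathbf\Gamma_2(u)$ is a Radon measure on $D_0$. On $\Omega$, \eqref{G2} is (F5). On the Borel set $\{j\eps<\ell\le(j+1)\eps\}\subset\partial Y$, $j\in\mathbb Z$, Theorem \ref{key} with $l=j\eps$ and a countable covering give $\mathbf\Gamma_2(u)\ge(\ell-2\eps)w^2\sigma$. Letting $\eps\to0$ proves \eqref{G2}, where $\Gamma(w)$ is for the moment computed in $\Omega$.

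In particular $\Gamma(w)$ is locally integrable up to the boundary. The functions $w_\delta=(w^2+\delta)^{1/2}\in\F_\loc(D_0)$ satisfy $\Gamma(w_\delta)\le\Gamma(w)$, so $w\in\F_\loc(D_0)$. By the chain rule, \eqref{G2}, and the identity $\Gamma(u,\Delta^Yu)=\lambda w^2-\Gamma(u,f)$,
$$\Delta^Yw_\delta=\frac{\frac12\Delta^Y(w^2)-\Gamma(w_\delta)\,\mm}{w_\delta}\ge\frac{w^2}{w_\delta}(\kappa+\lambda\mm)-|\nabla f|\,\mm.$$
Letting $\delta\to0$ gives \eqref{G1}.
\end{proof}

Under $({\sf T})$ we have
\begin{equation}\label{small}
\int\varphi^2\,d\sigma\le C\|\varphi\|_2\big(\|\varphi\|_2+2\,\E^Y(\varphi)^{1/2}\big)\qquad(\varphi\in\F).
\end{equation}
For bounded $\ell$, the form $\E^\kappa(\varphi)=\E^Y(\varphi)+\int\varphi^2d\kappa$ is therefore closed and bounded from below on $\F$. Its semigroup $P^\kappa_t$ and resolvent $R^\kappa_\lambda$ preserve positivity \cite[Proposition 2.9]{St}. By \cite[Theorem 2.17]{St}, the condition $\BE_1(\kappa,\infty)$ is equivalent to the gradient estimate \eqref{GE} below.

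\begin{thm}\label{main}
Let $(X,\d,\mm)$ be an $\RCD(k,N)$-space with $N<\infty$. Assume that $Y$ satisfies $({\sf T})$, and let $\ell$ be a bounded Borel function with $\ell\le\II_Y$. Put $\kappa=k\,\mm_Y+\ell\,\sigma$.

{\bf i)} $Y$ satisfies $\BE_1(\kappa,\infty)$. That is, for all $f\in\F$ and $t>0$,
\begin{equation}\label{GE}
|\nabla P^Y_tf|\le P^\kappa_t|\nabla f|\qquad\mm\text{-a.e.\ on }Y.
\end{equation}

{\bf ii)} $Y$ satisfies $\BE_2(\kappa,N)$. That is, if $u$ is in the domain of $\Delta^Y$ and $\Delta^Yu\in\F$, then $w=|\nabla u|\in\F$, and for all $0\le\varphi\in\Lip_c(Y)$,
$$-\int_Y\big[w\,\Gamma(w,\varphi)+\varphi\,\Gamma(u,\Delta^Yu)\big]\,d\mm\ge\int\varphi\,w^2\,d\kappa+\frac1N\int_Y\varphi\,(\Delta^Yu)^2\,d\mm .$$
\end{thm}

\begin{proof}
{\bf i)} By \eqref{small}, for all large $\lambda$ the form $\E^\kappa_\lambda=\E^\kappa+\lambda\|\cdot\|_2^2$ is equivalent to the squared norm of $\F$. Let $f\in\Lip_c(Y)$. Then $u=R_\lambda f$ is bounded, and Theorem \ref{local} applies with $D_0=Y$. Test \eqref{G1} with $\eta^2w$, where $\eta\in\Lip_c(Y)$ and $0\le\eta\le1$:
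$$\E^\kappa_\lambda(\eta w)\le\int_Y\big[\Gamma(\eta)\,w^2+w\,|\nabla f|\big]\,d\mm.$$
Since $w\in L^2$, we can let $\eta\nearrow1$ with $\Lip\,\eta\to0$. We obtain $w\in\F$ and $\|w\|_\F\le C\|\nabla f\|_2$. By density, \eqref{G1} now gives
\begin{equation}\label{weak}
\E^\kappa_\lambda(w,\varphi)\le\int_Y|\nabla f|\,\varphi\,d\mm\qquad(0\le\varphi\in\F).
\end{equation}
Choosing $\varphi=R^\kappa_\lambda\psi$ with $0\le\psi\in L^2$ shows that $|\nabla R_\lambda f|\le R^\kappa_\lambda|\nabla f|$. This extends by density to all $f\in\F$. By iteration,
$$\big|\nabla(\lambda R_\lambda)^nf\big|\le(\lambda R^\kappa_\lambda)^n|\nabla f|.$$
Take $\lambda=n/t$ and let $n\to\infty$. Then $(\lambda R_\lambda)^nf\to P^Y_tf$ in $\F$, and the right-hand side tends to $P^\kappa_t|\nabla f|$ in $L^2$. This proves \eqref{GE}.

{\bf ii)} Write $u=R_\lambda f$ with $f\in\F$ and $\lambda$ large. Choose $f_j\in\Lip_c(Y)$ with $f_j\to f$ in $\F$. By \eqref{G2}, the inequality holds for $u_j=R_\lambda f_j$. We have $u_j\to u$ and $\Delta^Yu_j\to\Delta^Yu$ in $\F$. The functions $w_j=|\nabla u_j|$ converge to $w$ in $L^2$ and are bounded in $\F$ by part i). So $w\in\F$, and $w_j\to w$ weakly in $\F$ and, by \eqref{small}, strongly in $L^2(\sigma)$. All terms pass to the limit.
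\end{proof}

Let $B$ be the diffusion on $Y$ with generator $\frac12\Delta^Y$, and let $L$ be its additive functional with Revuz measure $\sigma$. In view of \eqref{small}, $P^\kappa_t$ is given by the Feynman--Kac formula \cite{AM}. So \eqref{GE} is the estimate \eqref{FK} for a.e.\ $x$.

\begin{cor}\label{cor-metric}
Let $\partial Y$ be compact, and let $\ell$ be a lower bound for its curvature in the sense of \cite[Definition 5.12]{St}. Then $Y$ satisfies $\BE_1(\kappa,\infty)$, $\BE_2(\kappa,N)$ and \eqref{FK}.
\end{cor}

\begin{proof}
Combine Remark \ref{compare} with Theorem \ref{main}.
\end{proof}

Remark \ref{compare} also shows that the hypotheses of \cite[Theorem 6.14]{St} imply those of Theorem \ref{main}, with the same $\kappa$.

\subsection{Examples}

The first example shows what the theorem gives in a singular space. The other two delimit its hypotheses.

\begin{ex}
Let $X$ be an $n$-dimensional Alexandrov space of nonnegative curvature with $\mm=\mathcal H^n$, and let $Y=X\setminus\B_r(o)$. Assume that the ascending slope of $\d(o,\cdot)$ is at least $\alpha>0$ on $\partial Y$. The function $W=(r^2-\d^2(o,\cdot))/(2r)$ is $(-1/r)$-convex. By Proposition \ref{criteria} ii), $Y$ satisfies $({\sf T})$ and $\II_Y\ge-1/(\alpha r)$. Hence
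$$|\nabla P^Y_{t/2}f|(x)\le\mathbb E_x\big[e^{L_t/(2\alpha r)}\,|\nabla f|(B_t)\big].$$
The sphere may meet the cut locus of $o$ and the singular set of $X$. In the same way, Theorem \ref{main} applies to every non-critical sublevel set, with compact boundary, of a locally Lipschitz semiconvex function on an $\RCD(k,N)$-space. Maxima of finitely many such functions are again semiconvex, so corners are allowed.
\end{ex}

\begin{ex}\label{cusp}
The trace inequality cannot be omitted. Let
$$Y=\{(x,y)\in\R^2:\ 0\le x\le1,\ |y|\le x^2\},\qquad k=0.$$
Since $|y|-x^2$ is $(-2)$-convex, $\II_Y\ge-2$. On the two open arcs $\II_Y=-2(1+4x^2)^{-3/2}$. So for every $\ell\le\II_Y$ and every $\varphi=\varphi(x)\in C_c^\infty(0,\frac12)$,
$$\E^\kappa(\varphi)\le2\int\big(x^2\varphi'^2-\varphi^2\big)\,dx.$$
The sharp constant in Hardy's inequality $\int x^2\varphi'^2\ge\frac14\int\varphi^2$ is less than $1$, so the right-hand side is negative for some $\varphi$. For $\varphi_\eps=\varphi(\cdot/\eps)$ we get $\E^\kappa(\varphi_\eps)\le-c\,\eps$, while $\|\varphi_\eps\|_{L^2(Y)}^2=C\eps^3$. Thus $\E^\kappa$ is not bounded from below and there is no semigroup $P^\kappa_t$ on $L^2$, even for the optimal $\ell$.
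\end{ex}

\begin{ex}
For smooth boundaries the coefficient $\II_Y$ is optimal \cite{Wang}. In singular spaces, however, Theorem \ref{main} has no converse. Let $X$ be the flat cone of total angle $3\pi/2$ and let $Y$ be a sector of angle $\pi$. Intrinsically $Y$ is a half-plane, so it satisfies $\BE_1(0,\infty)$. But the geodesic joining the two boundary points at distance $\rho$ from the vertex has its midpoint at distance $\rho/2$ from $Y$. Hence $\II_Y=-\infty$ at the vertex.
\end{ex}

\section{The Case $N=\infty$}

The Laplace comparison of Section 3 is not available for $N=\infty$. In its place we use a defining function to approximate $Y$ by weighted copies of $X$. Local compactness is not needed.

\begin{thm}\label{infinite}
Let $(X,\d,\mm)$ be an $\RCD(k,\infty)$-space and $Y=\{W\le0\}$. Assume that $W$ and $\ell$ are bounded Lipschitz functions on $X$ such that
\begin{itemize}
\item $(W\circ\gamma)''\ge\ell(\gamma)\,|\dot\gamma|^2$ in the sense of distributions along every geodesic $\gamma$;
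\item $\Delta W\in L^\infty(X)$;
\item $\omega(\delta):=\big\|1_{\{0<W<\delta\}}(\Gamma(W)-1)\big\|_\infty\to0$ as $\delta\to0$.
\end{itemize}
Define $\sigma\in W^{-1,\infty}(Y)$ by $\langle\sigma,\varphi\rangle=\int_Y[\Gamma(W,\varphi)+\varphi\Delta W]\,d\mm$, and let $\langle\ell\sigma,\varphi\rangle=\langle\sigma,\ell\varphi\rangle$. Then $Y$ satisfies $\BE_1(\kappa,\infty)$ with $\kappa=k\,\mm_Y+\ell\,\sigma$.
\end{thm}

\begin{proof}
{\bf i)} Let $F\in C^2(\R)$ be convex with bounded derivative, and let it vanish exactly on $(-\infty,0]$. Put
$$\mm_n=e^{-F(nW)}\mm,\qquad\sigma_n=nF'(nW)\,\mm_n.$$
Then $\mm_n=\mm$ on $Y$ and $\mm_n(A\setminus Y)\to0$ for bounded $A$. On $\{W\ge\delta\}$ the density of $\mm_n$ decays exponentially in $n$. Integration by parts gives
\begin{equation}\label{ibp}
\int\psi\,\Gamma(W)\,d\sigma_n=\int\big[\Gamma(W,\psi)+\psi\,\Delta W\big]\,d\mm_n
\end{equation}
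for $\psi\in W^{1,2}(X)$ with bounded support and, by truncation, for squares of such functions.

Along geodesics, $F(nW)$ is convex with the variable modulus $nF'(nW)\,\ell$. The entropy relative to $\mm_n$ is the entropy relative to $\mm$ plus the integral of $F(nW)$. So $(X,\d,\mm_n)$ satisfies $\RCD(k_n,\infty)$ with $k_n=k+nF'(nW)\,\ell$, and hence $\BE_1(k_n,\infty)$ by \cite[Theorem 1.1]{BHS}.

Fix a large $\lambda$ and a Lipschitz function $f$ with bounded support. Let $u_n$ be the $\lambda$-resolvent of $f$ on $(X,\d,\mm_n)$ and $w_n=|\nabla u_n|$. Then $w_n\in W^{1,2}(X)$, and for $0\le\varphi\in W^{1,2}(X)$ the Bochner inequality gives
\begin{equation}\label{approx}
\int\big[\Gamma(w_n,\varphi)+(\lambda+k)\,w_n\varphi\big]\,d\mm_n+\int\ell\,w_n\varphi\,d\sigma_n\le\int|\nabla f|\,\varphi\,d\mm_n .
\end{equation}

{\bf ii)} The function $u_n$ minimizes $J_n(\varphi)=\int[\Gamma(\varphi)+\lambda(\varphi-f/\lambda)^2]\,d\mm_n$. Likewise $u=R_\lambda f$ minimizes the corresponding functional $J$ on $Y$. For Lipschitz $\varphi$ with bounded support,
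$$J(u_n|_Y)\le J_n(u_n)\le J_n(\varphi)\to J(\varphi|_Y).$$
So $u_n|_Y$ is a minimizing sequence for $J$, and it converges to $u$ in $\F$. In particular $w_n\to w=|\nabla u|$ in $L^2(Y)$. Also $\int w_n^2\,d\mm_n$ is bounded.

Choose $\delta_0$ with $\omega(\delta_0)\le\frac12$. Let $0\le\eta\le1$ be Lipschitz with bounded support in $\{W<\delta_0\}$. By \eqref{ibp}, for every $\eps>0$,
$$\int(\eta w_n)^2\,d\sigma_n\le\eps\int\Gamma(\eta w_n)\,d\mm_n+C_\eps\int(\eta w_n)^2\,d\mm_n.$$
Testing \eqref{approx} with $\eta^2w_n$ therefore gives
\begin{equation}\label{uniform}
\sup_n\int\Gamma(\eta w_n)\,d\mm_n\le C\big(1+(\Lip\,\eta)^2\big).
\end{equation}
Hence $\eta w_n\to\eta w$ weakly in $\F$. We can take $\eta=1$ on any given bounded subset of $\{W\le\delta_0/2\}$, with a fixed bound on $\Lip\,\eta$. It follows that $w\in\F$.

{\bf iii)} Let $\varphi\ge0$ be Lipschitz with bounded support in $\{W<\delta_0/2\}$. By \eqref{uniform} and the Cauchy--Schwarz inequality, the set $X\setminus Y$ contributes $o(1)$ to the $\mm_n$-integrals in \eqref{approx}. The same holds in \eqref{ibp} with $\psi=\ell w_n\varphi$. Thus
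$$\int\ell\,w_n\varphi\,\Gamma(W)\,d\sigma_n\to\langle\sigma,\ell w\varphi\rangle .$$
Removing the factor $\Gamma(W)$ changes the left-hand side by at most
$$C\,\omega(\delta)\int w_n\varphi\,d\sigma_n+C\int_{\{W\ge\delta\}}w_n\varphi\,d\sigma_n .$$
The first integral is bounded in $n$ by \eqref{ibp} and \eqref{uniform}. The second tends to $0$ by the exponential decay of $\mm_n$. Letting $n\to\infty$ and then $\delta\to0$, we see that \eqref{approx} converges to \eqref{weak} for this $\varphi$.

The restrictions of such $\varphi$ are dense in the nonnegative cone of $\F$, so \eqref{weak} holds in general. From \eqref{weak} we obtain \eqref{GE} exactly as in the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AM} S.~Albeverio, Z.-M.~Ma, Perturbation of Dirichlet forms -- lower semiboundedness, closability, and form cores. \emph{J. Funct. Anal.} 99 (1991).

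\bibitem{ABS} L.~Ambrosio, E.~Bru\`e, D.~Semola, Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces. \emph{Geom. Funct. Anal.} 29 (2019).

\bibitem{ACV} L.~Ambrosio, A.~Colesanti, E.~Villa, Outer Minkowski content for some classes of closed sets. \emph{Math. Ann.} 342 (2008).

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below. \emph{Invent. Math.} 195 (2014).

\bibitem{AMS} L.~Ambrosio, A.~Mondino, G.~Savar\'e, On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of ${\rm RCD}^*(K,N)$ metric measure spaces. \emph{J. Geom. Anal.} 26 (2016).

\bibitem{AFP} L.~Angiuli, S.~Ferrari, D.~Pallara, Gradient estimates for perturbed Ornstein--Uhlenbeck semigroups on infinite dimensional convex domains. arXiv:1807.07780.

\bibitem{BB} A.~Bj\"orn, J.~Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}. EMS, 2011.

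\bibitem{BHS} M.~Braun, K.~Habermann, K.-T.~Sturm, Optimal transport, gradient estimates, and pathwise Brownian coupling on spaces with variable Ricci bounds. \emph{J. Math. Pures Appl.} 147 (2021); arXiv:1906.09186.

\bibitem{BRRT} M.~Braun, C.~Rigoni, C.~Rose, D.~Tewodrose, Doubling, Poincar\'e and Gromov--Hausdorff precompactness for tamed spaces. arXiv:2610.11478.

\bibitem{BPS} E.~Bru\`e, E.~Pasqualetto, D.~Semola, Rectifiability of the reduced boundary for sets of finite perimeter over ${\rm RCD}(K,N)$ spaces. \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{Ch} J.~Cheeger, Differentiability of Lipschitz functions on metric measure spaces. \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem{CL} L.-J.~Cheng, F.-Y.~Lin, Gradient estimates for Neumann semigroups on manifolds with boundary under unbounded curvature conditions. arXiv:2606.31491.

\bibitem{ERST} M.~Erbar, C.~Rigoni, K.-T.~Sturm, L.~Tamanini, Tamed spaces -- Dirichlet spaces with distribution-valued Ricci bounds. \emph{J. Math. Pures Appl.} 161 (2022).

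\bibitem{Fe} H.~Federer, Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959).

\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{Gi} N.~Gigli, On the regularity of harmonic maps from ${\rm RCD}(K,N)$ to ${\rm CAT}(0)$ spaces and related results. \emph{Ars Inven. Anal.} (2023).

\bibitem{GRS} N.~Gigli, T.~Rajala, K.-T.~Sturm, Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below. \emph{J. Geom. Anal.} 26 (2016).

\bibitem{Hsu} E.~P.~Hsu, Multiplicative functional for the heat equation on manifolds with boundary. \emph{Michigan Math. J.} 50 (2002).

\bibitem{Ji} R.~Jiang, Cheeger-harmonic functions in metric measure spaces revisited. \emph{J. Funct. Anal.} 266 (2014).

\bibitem{JLZ} R.~Jiang, H.~Li, H.-C.~Zhang, Heat kernel bounds on metric measure spaces and some applications. \emph{Potential Anal.} 44 (2016).

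\bibitem{LS} J.~Lierl, K.-T.~Sturm, Neumann heat flow and gradient flow for the entropy on non-convex domains. \emph{Calc. Var. Partial Differential Equations} 57 (2018).

\bibitem{LSz} P.-L.~Lions, A.-S.~Sznitman, Stochastic differential equations with reflecting boundary conditions. \emph{Comm. Pure Appl. Math.} 37 (1984).

\bibitem{MS} A.~Mondino, D.~Semola, Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds. arXiv:2107.12344.

\bibitem{Ra} T.~Rajala, Local Poincar\'e inequalities from stable curvature conditions on metric spaces. \emph{Calc. Var. Partial Differential Equations} 44 (2012).

\bibitem{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}. Cambridge Univ. Press, 2002.

\bibitem{Sa} G.~Savar\'e, Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in ${\rm RCD}(K,\infty)$ metric measure spaces. \emph{Discrete Contin. Dyn. Syst.} 34 (2014).

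\bibitem{St} K.-T.~Sturm, Distribution-valued Ricci bounds for metric measure spaces, singular time changes, and gradient estimates for Neumann heat flows. \emph{Geom. Funct. Anal.} 30 (2020); arXiv:1910.13712.

\bibitem{St25} K.-T.~Sturm, Gradient and transport estimates for heat flow on nonconvex domains. arXiv:2502.01915.

\bibitem{Wang} F.-Y.~Wang, Second fundamental form and gradient of Neumann semigroups. \emph{J. Funct. Anal.} 256 (2009).

\bibitem{ZZ} H.-C.~Zhang, X.-P.~Zhu, Lipschitz continuity of harmonic maps between Alexandrov spaces. \emph{Invent. Math.} 211 (2018).

\end{thebibliography}

\end{document}
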